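\documentclass[12pt]{iopart}

\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\mathrm{curl}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Li}[1]{\|#1\|_{L^\infty}}

\begin{document}

\title[Non-uniqueness of particle trajectories]{Non-uniqueness of the particle trajectories for Leray-Hopf solutions of the unforced Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite-energy solution of the unforced Navier-Stokes equations need not determine the motion of the fluid particles, even when it is the only Leray-Hopf solution with its initial condition and is smooth for all positive times. 1) On the torus of any dimension $d\ge5$ we construct such a solution, with arbitrarily small energy, for which uniqueness of trajectories fails from \emph{every} initial point. In fact the positions that any one particle can occupy at any positive time are dense in the torus. The almost everywhere uniqueness theorems known in three dimensions therefore have no analogue for $d\ge5$. 2) In $\R^3$ we construct such a solution, with initial condition in $H^s$ for all $s<1/2$, for which a continuum of trajectories leaves one point. This answers the question of uniqueness of trajectories for three-dimensional weak solutions in the negative, and shows that the exponent $1/2$ in the theorems of Chemin \& Lerner and Dashti \& Robinson is sharp.
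\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the incompressible Navier-Stokes equations with unit viscosity and no body force,
\begin{equation}\label{eq:nse}
\fl\qquad \partial_t u-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad u(x,0)=u_0,
\end{equation}
posed on the torus $\T^d=\R^d/\Z^d$ or on $\R^3$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$, $\|\cdot\|_s$ for the norm of $H^s$, and $\Pi$ for the Leray projection. A \emph{Leray-Hopf solution} on $[0,T]$ is a weak solution $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, weakly continuous into $L^2$, such that
\begin{equation}\label{eq:energy}
\|u(t)\|^2+2\int_{t_0}^t\|\nabla u\|^2\,\ud t'\le\|u(t_0)\|^2,\qquad t_0\le t\le T,
\end{equation}
for $t_0=0$ and for almost every $t_0>0$.

A \emph{particle trajectory} of $u$ is an absolutely continuous solution on $[0,T]$ of
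\begin{equation}\label{eq:ode}
\dot X=u(X,t),\qquad X(0)=a.
\end{equation}
We denote by $\cR(a,t)$ the set of the values $X(t)$ of all such solutions. The velocity fields constructed below are smooth for $t>0$, so the meaning of (\ref{eq:ode}) does not depend on a choice of representative.

Chemin \& Lerner (1995) proved that $\cR(a,t)$ is a single point for every $a$ when $u_0\in H^{(d/2)-1}$, for as long as the strong solution exists. Dashti \& Robinson (2009) gave an elementary proof for $d=2,3$. This covers every two-dimensional Leray-Hopf solution. For three-dimensional weak solutions, Foias, Guillop\'e \& Temam (1985) showed that (\ref{eq:ode}) can be solved for every $a$, using the bound $u\in L^1(0,T;L^\infty)$. Dashti and Robinson end their paper by pointing out that uniqueness is open in this case. It has since been proved for almost every $a$, by Robinson \& Sadowski (2009) and Galeati (2024).

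It is natural to ask whether almost everywhere uniqueness is a property of Leray-Hopf solutions in all dimensions, and whether in three dimensions there are any exceptional points at all. We settle both questions. Theorem \ref{thm:high} gives, for each $d\ge5$, a Leray-Hopf solution for which $\cR(a,t)$ is dense in $\T^d$ for every $a$ and every $t>0$. Theorem \ref{thm:3d} gives a Leray-Hopf solution on $\R^3$ for which $\cR(0,t)$ contains a line segment. In both cases (\ref{eq:nse}) has no other Leray-Hopf solution with the same initial condition.

\subsection{The almost everywhere uniqueness theorems}

Robinson \& Sadowski (2009) treat suitable weak solutions in three dimensions with $u_0\in H^{1/2}$. They bound the box-counting dimension of the singular set and deduce, from the preservation of volume, that almost every trajectory avoids it. Galeati (2024) allows any $u_0\in L^2(\R^3)$ and any solution obtained by Leray's construction. He shows that $\nabla u\in L^1(0,T;L^{3,1})$, which gives a one-sided inequality
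$$
|u(x,t)-u(y,t)|\le g(x,t)\,|x-y|
$$
with $g$ locally integrable. As in Caravenna \& Crippa (2021) and Bru\`e, Colombo \& De Lellis (2021), any trajectory can then be compared with the flow of DiPerna \& Lions (1989).

For general divergence-free fields in $W^{1,p}$ with $p<d$, almost everywhere uniqueness is false (Bru\`e {\it et al} 2021, Pitcho \& Sorella 2023, Kumar 2024). Convex integration also produces weak solutions of fluid equations with non-unique trajectories (L\"u, R\"ockner \& Zhu 2025). None of these fields is shown to be a Leray-Hopf solution of (\ref{eq:nse}).

The uniqueness of the velocity itself is a separate matter. It fails for Leray-Hopf solutions with a force (Albritton, Bru\`e \& Colombo 2022) and without one (Hou, Wang \& Yang 2025, Hou, Qin, Song \& Zhang 2026). Our examples show that the trajectories can be undetermined when the velocity is determined.

\subsection{An outline of the two constructions}

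A field $\theta(x)e_j$ with $\theta$ independent of $x_j$ evolves under (\ref{eq:nse}) by the heat equation. Suppose that it has size $r^{-2}$ and is supported in a pipe of radius $r$. It then dies out in a time of order $r^2$, after carrying the particles on its axis a distance of order one. Its energy is of order $r^{d-5}$, which is small if $d>5$. If $d=5$ the energy can still be made small by averaging over many radii.

We want to add such a pipe to a given flow. The difficulty is that errors may be amplified by a factor $\exp(C/r)$. However, if the given initial condition also consists of pipes, and pipes in different directions are disjoint, then they interact only through Gaussian tails of size $\exp(-c/t)$. At time $t=r^{5/4}$ these tails still beat the amplification, and the new pipe has already disappeared. We can therefore move the starting points of finitely many trajectories wherever we like, while hardly changing the flow at later times. Repeating this along the tree of dyadic cubes reaches every point of the torus.

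Disjoint pipes are the Mikado flows of Daneri \& Sz\'ekelyhidi (2017). Pipes that decay by the heat equation at widely separated scales were used by Coiculescu \& Palasek (2025), and the tree is in the spirit of the Cantor construction of Kumar (2024).

In three dimensions thin pipes have too much energy. Instead we superpose localised Beltrami fields of amplitude $M$ at the scales $K^{-n}$. Each of them stretches the $x_1$-axis near the origin by a factor $\ee^M$, so particles can leave the origin if $\ee^M>K$. We choose the Beltrami field so that it amplifies perturbations of the velocity by at most $\ee^{\kappa M}$, with $\kappa<1$. The errors are of order $1/K$, and so the construction closes when $\ee^{\kappa M}\ll K\ll\ee^M$. Single localised Beltrami fields appear in Lei, Lin \& Zhou (2015) and Ciampa \& Luc\`a (2023). A geometric array of decaying vortices is the background flow of Hou {\it et al} (2026).

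Both proofs use the following standard facts (see Koch, Nadirashvili, Seregin \& \v{S}ver\'ak 2009, Sections 3 and 4, for the two estimates). If $u_0\in H^k$ for all $k$, then (\ref{eq:nse}) has a smooth solution, which can be continued for as long as it stays bounded. In Duhamel's formula one has
\begin{equation}\label{eq:oseen}
\Li{\ee^{t\Delta}\Pi\,\nabla\cdot G}\le c\,t^{-1/2}\Li{G}.
\end{equation}
Finally, if $|u|\le R$ during the time interval $[t-R^{-2},t]$, then
\begin{equation}\label{eq:smoothing}
\Li{\partial_t^l\nabla^ku(t)}\le c_{k,l}\,R^{1+k+2l}.
\end{equation}

%
%
\section{Non-uniqueness from every point in five or more dimensions}\label{sec:high}

Throughout this section $d\ge5$, $s=(d-5)/2$, and $T>0$ is fixed.

\begin{theorem}\label{thm:high}
For every $\eps>0$ there is a divergence-free $u_0\in H^s(\T^d)$ with $\|u_0\|_s\le\eps$ such that:
\begin{enumerate}
\item[(i)] the equations (\ref{eq:nse}) have exactly one Leray-Hopf solution $u$ on $[0,T]$, and $u$ is smooth on $\T^d\times(0,T]$ and satisfies (\ref{eq:energy}) with equality;
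\item[(ii)] for every $a\in\T^d$ and every $t\in(0,T]$, the set $\cR(a,t)$ is dense in $\T^d$.
\end{enumerate}
The same statement holds with (ii) replaced by
\begin{enumerate}
\item[(ii$'$)] $u\in L^1(0,T;L^\infty)$, and for every $a\in\T^d$ the set $\cR(a,T)$ meets every ball of radius $\eps$.
\end{enumerate}
\end{theorem}

The second version shows that uniqueness can fail everywhere even under the bound on which the existence theorem of Foias, Guillop\'e and Temam rests.

\subsection{Pipe flows}

We call a smooth solution $u$ of (\ref{eq:nse}) on $\T^d\times[0,T]$ a \emph{pipe flow} if
$$
u(0)=\sum_{i=1}^d\theta_i\,e_i,
$$
where $\theta_i$ is independent of $x_i$ and the supports of $\theta_1,\dots,\theta_d$ are pairwise disjoint. The zero solution is a pipe flow. We measure the distance between smooth solutions by
$$
\rho(u,v)=\|u(0)-v(0)\|_s+\sum_{k\ge2}2^{-k}\min\{1,\|u-v\|_{C^k(\T^d\times[T/k,T])}\}.
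$$

We need two forms of continuous dependence. If $X$ and $Y$ are trajectories of smooth fields $u$ and $v$, and $0\le t_0<T$, then Gronwall's inequality gives
\begin{equation}\label{eq:gronwall}
\fl\quad |Y(T)-X(T)|+\int_{t_0}^T|\dot Y-\dot X|\,\ud t
\le C_u\left(|Y(t_0)-X(t_0)|+\int_{t_0}^T\Li{v-u}\,\ud t\right),
\end{equation}
where $C_u$ depends only on $u$ and $T$. The second form is also standard.

\begin{lemma}\label{lem:stable}
Let $u$ be a smooth solution on $\T^d\times[0,T]$, and let $v_0^n$ be smooth divergence-free fields converging to $u(0)$ in $L^{2d}$. For large $n$ the solution $v^n$ with initial condition $v_0^n$ is smooth on $\T^d\times[0,T]$. Moreover $v^n\to u$ in $L^1(0,T;L^\infty)$, and in $C^k(\T^d\times[t_0,T])$ for all $k$ and all $t_0>0$.
\end{lemma}

\begin{proof}
By (\ref{eq:oseen}), the difference $w=v^n-u$ satisfies
$$
\Li{w(t)}\le Ct^{-1/4}\|w(0)\|_{L^{2d}}+C\int_0^t\frac{\Li{w}+\Li{w}^2}{(t-t')^{1/2}}\,\ud t'.
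$$
The function $D(t)=\sup_{t'\le t}(t')^{1/4}\ee^{-\lambda t'}\Li{w(t')}$ is continuous, vanishes at $t=0$, and obeys
$$
D\le C\|w(0)\|_{L^{2d}}+C\lambda^{-1/2}D+C_\lambda D^2 .
$$
Fix $\lambda$ with $C\lambda^{-1/2}\le1/2$. For large $n$ it follows that $D\le4C\|w(0)\|_{L^{2d}}$ while $v^n$ exists. Hence $v^n$ exists on $[0,T]$ and $\sup_tt^{1/4}\Li{w(t)}\to0$. The convergence of the derivatives follows from (\ref{eq:smoothing}) by interpolation.
\end{proof}

\subsection{Moving the initial points of trajectories}

The next lemma is the main step.

\begin{lemma}\label{lem:pipe}
There is a constant $c_0$, depending only on $d$, with the following property. Let $u$ be a pipe flow and $j\in\{1,\dots,d\}$. Let $X_1,\dots,X_m$ be trajectories of $u$ whose initial points $p_k$ lie on distinct closed lines $\ell_k=p_k+\R e_j$. Let $h_1,\dots,h_m\in\R$ and $\eps>0$. Then there is a pipe flow $\tilde u$ with
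$$
\rho(u,\tilde u)<\eps,\qquad \int_0^T\Li{\tilde u-u}\,\ud t\le c_0\max_k|h_k|+\eps,
$$
whose trajectories $Y_k$ with $Y_k(0)=p_k-h_ke_j$ satisfy
$$
|Y_k(T)-X_k(T)|<\eps,\qquad \int_0^T|\dot Y_k-\dot X_k|\,\ud t\le c_0|h_k|+\eps .
$$
\end{lemma}

\begin{proof}
\emph{Step 1: clearing the lines.} For $i\ne j$, the set $\bigcup_k(\ell_k+\R e_i)$ is a finite union of parallel two-dimensional tori. Multiply $\theta_i$ by a cut-off function, independent of $x_i$, which vanishes near this set, equals one outside its $\delta$-neighbourhood, and has $l$th derivatives of size $O(\delta^{-l})$. The new initial condition still has the form required of a pipe flow.

The change is supported in a set of measure $O(\delta^{d-2})$. It therefore tends to zero in $L^{2d}$ as $\delta\to0$, and its norm in $H^s$ is $O(\delta^{(d-2)/2-s})=O(\delta^{3/2})$. By Lemma \ref{lem:stable} and (\ref{eq:gronwall}), it suffices to prove the result for the modified flow. So we assume from now on that no $\ell_k$ meets the support of any $\theta_i$ with $i\neq j$.

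\emph{Step 2: the new pipes.} Let $x'$ denote the $d-1$ coordinates other than $x_j$. Fix a smooth function $\chi$ supported in the unit ball of $\R^{d-1}$ with $\chi(0)=1$, and put
$$
c_0=\int_0^\infty\|\Delta\ee^{t\Delta}\chi\|_{L^\infty(\R^{d-1})}\,\ud t,\qquad
\psi(x')=\frac1N\sum_{l=1}^N\chi(2^lx').
$$
The integral is finite and is unchanged when $\chi$ is dilated. The corresponding integral for any dilate of $\psi$ is thus at most $c_0$.

The norm of $\dot H^{(d-1)/2}(\R^{d-1})$ is also invariant under dilations. By Plancherel's theorem, the inner product of $\chi(2^l\cdot)$ and $\chi(2^{l'}\cdot)$ in this space is $O(2^{-(d-1)|l-l'|})$. Hence $\psi$ has norm $O(N^{-1/2})$ there.

For small $r>0$, let $\Psi$ be the periodic extension of $\sum_kh_k\psi((x'-p_k')/r)$, and let
$$
b(t)=-\Delta\ee^{t\Delta}\Psi,\qquad \tilde u(0)=u(0)+b(0)e_j,\qquad \tau=r^{5/4}.
$$
Since $s+2=(d-1)/2$, we can fix $N$ so large that $\|b(0)\|_s<\eps/2$ for all small $r$. In the rest of the proof we let $r\to0$, and the positive constants $C$ and $c$ may depend on everything except $r$ and $t$.

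We have $\|\Psi\|_{L^1}\le Cr^{d-1}$, so for $t\le1$
$$
\Li{\nabla^l\ee^{t\Delta}\Psi}\le C\min\{r^{-l},\,r^{d-1}t^{-(d-1+l)/2}\}.
$$
It follows that
\begin{equation}\label{eq:b1}
\fl\qquad\int_0^\tau\Li{\nabla^lb}\,\ud t\le Cr^{-l},\qquad \Li{b(\tau)}\le Cr^{(3d-13)/8}\to0,
\end{equation}
and that
\begin{equation}\label{eq:b2}
\int_0^\tau b(p_k,t)\,\ud t=\Psi(p_k)-(\ee^{\tau\Delta}\Psi)(p_k)\to h_k .
\end{equation}
At any point, all but at most one of the bumps that make up $\Psi$ are a fixed positive distance away. Together these contribute $O(\ee^{-c/t})$ to $b$. Therefore
\begin{equation}\label{eq:b3}
\fl\qquad\int_0^\tau\Li{b}\,\ud t\le c_0\max_k|h_k|+o(1),\qquad
\int_0^\tau|b(p_k,t)|\,\ud t\le c_0|h_k|+o(1).
\end{equation}

\emph{Step 3: the solution up to time $\tau$.} Write $V=\ee^{t\Delta}\tilde u(0)=\sum_iV_ie_i$. Each $V_i$ is independent of $x_i$, so
$$
(V\cdot\nabla)V=\sum_{i\ne l}V_i\,\partial_iV_l\,e_l .
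$$
The functions $V_i(0)$ are bounded in $L^1$. By Step 1, their supports are separated by a distance that is bounded below as $r\to0$. In each product above, and at each point, one factor is therefore $O(\ee^{-c/t})$ together with its derivatives. Since $\Li{\nabla^lV}\le Cr^{-l-2}$, we obtain
$$
\|(V\cdot\nabla)V\|_d\le Cr^{-d-3}\ee^{-c/t}.
$$

Let $\tilde u$ be the smooth solution with initial condition $\tilde u(0)$. Then $w=\tilde u-V$ vanishes at $t=0$ and satisfies
$$
\partial_tw-\Delta w+(V\cdot\nabla)w+(w\cdot\nabla)V+(w\cdot\nabla)w+\nabla p=-(V\cdot\nabla)V .
$$
We estimate it in the weighted norm $W^2=\sum_{|\alpha|\le d}r^{2|\alpha|}\|\partial^\alpha w\|^2$, for which $\|w\|_d\le Cr^{-d}W$. In the energy estimate for $\partial^\alpha w$, the transport terms with $|\alpha|+1$ derivatives on $w$ integrate to zero. Leibniz's rule bounds the other terms containing $V$ on the left-hand side by $gW^2$, where
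$$
g(t)=C\sum_{l=1}^{d+1}r^{l-1}\Li{\nabla^lV(t)}.
$$
The cubic terms are at most $C\|w\|_d^3$, because $d>(d/2)+1$. Hence
$$
\frac{\ud W}{\ud t}\le gW+Cr^{-3d}W^2+Cr^{-d-3}\ee^{-c/t}.
$$

By (\ref{eq:b1}), $\int_0^\tau g\,\ud t\le C/r$. As long as $t\le\tau$ and $W\le r^{3d}$, we therefore have
$$
W\le Cr^{-d-3}\exp(Cr^{-1}-cr^{-5/4}),
$$
which is less than $r^{3d}/2$ for small $r$. So $\tilde u$ exists on $[0,\tau]$, and $\Li{w}\le Cr^{2d}$ there. Using (\ref{eq:b1}) again,
\begin{equation}\label{eq:short}
\sup_{t\le\tau}\Li{\tilde u(t)-b(t)e_j}\le C,\qquad \Li{\tilde u(\tau)-u(0)}\to0 .
\end{equation}

\emph{Step 4: later times and the trajectories.} We apply Lemma \ref{lem:stable} to the initial conditions $\tilde u(\tau)$. It shows that $\tilde u$ is smooth on $[0,T]$, and hence is a pipe flow. Since $u$ is smooth and $\tau\to0$, it also gives
\begin{equation}\label{eq:late}
\int_\tau^T\Li{\tilde u-u}\,\ud t\to0,\qquad \limsup_{r\to0}\rho(u,\tilde u)\le\eps/2 .
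\end{equation}
Together with (\ref{eq:b3}) and (\ref{eq:short}), this proves the two claims about $\tilde u$.

By (\ref{eq:short}), $Y_k$ stays within distance $C\tau$ of $\ell_k$ during $[0,\tau]$. As $b$ does not depend on $x_j$, (\ref{eq:b1}) yields
$$
\int_0^\tau|\dot Y_k-b(p_k,t)e_j|\,\ud t\le C\tau+C\tau\int_0^\tau\Li{\nabla b}\,\ud t\le Cr^{1/4}.
$$
Thus $Y_k(\tau)\to p_k$ by (\ref{eq:b2}), and $\int_0^\tau|\dot Y_k-\dot X_k|\,\ud t\le c_0|h_k|+o(1)$ by (\ref{eq:b3}). Also $X_k(\tau)\to p_k$. The claims about $Y_k$ now follow from (\ref{eq:late}) and (\ref{eq:gronwall}) with $t_0=\tau$.
\end{proof}

Using the $d$ coordinate directions in turn, we can move the initial points anywhere.

\begin{lemma}\label{lem:move}
Let $X_1,\dots,X_m$ be trajectories, not necessarily distinct, of a pipe flow $u$. Let $Q_1,\dots,Q_m$ be non-empty open sets, let $\lambda_k>\dist(X_k(0),Q_k)$, and put $c_1=dc_0+1$. For every $\eps>0$ there is a pipe flow $\tilde u$, with trajectories $Y_k$ starting in $Q_k$, such that
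\begin{eqnarray*}
\rho(u,\tilde u)<\eps,\qquad \int_0^T\Li{\tilde u-u}\,\ud t\le c_1\max_k\lambda_k,\\
|Y_k(T)-X_k(T)|<\eps,\qquad \int_0^T|\dot Y_k-\dot X_k|\,\ud t\le c_1\lambda_k .
\end{eqnarray*}
\end{lemma}

\begin{proof}
Choose $p_k$ close to $X_k(0)$ and $q_k\in Q_k$ with $|p_k-q_k|<\lambda_k$. We can arrange that, for each $i$, the $i$th coordinates of $p_1,\dots,p_m$ are distinct, and likewise those of $q_1,\dots,q_m$. By (\ref{eq:gronwall}), replacing $X_k$ by the trajectory from $p_k$ causes an arbitrarily small error.

Now apply Lemma \ref{lem:pipe} successively for $j=1,\dots,d$, changing the $j$th coordinate of the $k$th initial point from that of $p_k$ to that of $q_k$. At each step the lines are distinct and $|h_k|<\lambda_k$. The result follows if the errors add up to less than $\min\{\eps,\lambda_1,\dots,\lambda_m\}$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:high}]
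Let $y_1,y_2,\dots$ be a dense sequence in $\T^d$, and let $\mathcal{D}_n$ be the family of open dyadic cubes of side $2^{-n}$. Starting from $u^0=0$, we construct pipe flows $u^n$ together with trajectories $X^n_{k,Q}$ of $u^n$ that start in $Q$, for $1\le k\le n$ and $Q\in\mathcal{D}_n$.

Suppose that this has been done up to stage $n-1$, and set
$$
E_l=\exp\int_0^T\Li{\nabla u^l}\,\ud t,\qquad \eps_n=\frac{2^{-n-1}\eps}{\max_{l<n}E_l}.
$$
To each pair $(k,Q)$ with $k\le n$ and $Q\in\mathcal{D}_n$ we assign a trajectory of $u^{n-1}$ and a number $\lambda$. If $k<n$ we take $X^{n-1}_{k,Q'}$, where $Q'\in\mathcal{D}_{n-1}$ contains $Q$, and $\lambda=2^{1-n}\sqrt d$. If $k=n$ we take the trajectory that ends at $y_n$, and $\lambda=\sqrt d$. Lemma \ref{lem:move}, with $\eps_n$ in place of $\eps$, then provides $u^n$ and the $X^n_{k,Q}$.

Since $\rho(u^{n-1},u^n)<\eps_n$, the initial conditions $u^n(0)$ converge in $H^s$ to a field $u_0$ with $\|u_0\|_s\le\eps$. For the same reason $u^n$ converges, with all its derivatives, locally uniformly on $\T^d\times(0,T]$ to a smooth field $u$.

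Let $v$ be any Leray-Hopf solution with initial condition $u_0$; at least one exists (Hopf 1951). The smooth solution $u^n$ is an admissible test function for $v$, so the weak-strong stability estimate holds in every dimension:
$$
\|v(t)-u^n(t)\|^2+2\int_0^t\|\nabla(v-u^n)\|^2\,\ud t'\le E_n^2\,\|u_0-u^n(0)\|^2 .
$$
Here $E_n\|u_0-u^n(0)\|\le E_n\sum_{l>n}\eps_l\le2^{-n}\eps$. So $u^n\to v$ in $C([0,T];L^2)\cap L^2(0,T;H^1)$. It follows that $v=u$ and that the energy equality passes to the limit. This proves (i).

Now fix $a\in\T^d$ and $k\ge1$. Choose nested cubes $Q_n\in\mathcal{D}_n$ whose closures contain $a$, and write $X^n=X^n_{k,Q_n}$ for $n\ge k$. Then $X^n(0)\to a$, and
$$
\int_0^T|\dot X^n-\dot X^{n-1}|\,\ud t\le c_12^{1-n}\sqrt d\qquad\mbox{for } n>k.
$$
Hence $X^n$ converges in $W^{1,1}(0,T)$ to an absolutely continuous curve $X$ with $X(0)=a$. Since $u^n\to u$ locally uniformly for $t>0$, this curve solves (\ref{eq:ode}). Moreover
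$$
|X(T)-y_k|\le\sum_{n\ge k}\eps_n\le2^{-k}\eps .
$$
As $k$ is arbitrary, $\cR(a,T)$ is dense. For $0<t<T$, the flow of $u$ from time $T$ back to time $t$ is a diffeomorphism of $\T^d$ that maps $\cR(a,T)$ onto $\cR(a,t)$. This proves (ii).

To obtain (ii$'$), take instead finitely many points $y_1,\dots,y_m$ such that every point of $\T^d$ is within $\eps/3$ of one of them, and use only the indices $k\le\min\{n,m\}$. The argument above shows that $\cR(a,T)$ meets every ball of radius $\eps$. For $n>m$ all the numbers $\lambda$ equal $2^{1-n}\sqrt d$. Lemma \ref{lem:move} then shows that $u^n$ is a Cauchy sequence in $L^1(0,T;L^\infty)$.
\end{proof}

We note that, since $u\in L^2(0,T;H^1)$, there is still a unique volume-preserving flow in the sense of DiPerna \& Lions (1989). By (ii), other choices of one trajectory from each point carry the whole fluid into any prescribed ball.

%
%
\section{Non-uniqueness in the three-dimensional case}\label{sec:3d}

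\begin{theorem}\label{thm:3d}
There is a divergence-free field $u_0$, belonging to $H^s(\R^3)$ for every $s<1/2$, such that for every $T>0$:
\begin{enumerate}
\item[(i)] the equations (\ref{eq:nse}) have exactly one Leray-Hopf solution $u$ on $[0,T]$, and $u$ is smooth for $t>0$, satisfies (\ref{eq:energy}) with equality, and obeys $\Li{u(t)}\le Ct^{-1/2}$;
\item[(ii)] for every $t\in(0,T]$, the set $\cR(0,t)$ contains a line segment.
\end{enumerate}
\end{theorem}

By (i), $u$ is the solution given by Leray's construction, so the exceptional set in Galeati's theorem can be non-empty. The scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$ with $\lambda$ large makes $u_0$ as small as we wish in any given $H^s$ with $s<1/2$.

\subsection{A Beltrami field that stretches faster than it compresses}

Let $\mathcal{G}$ be the group generated by the rotations through the angle $\pi$ about the coordinate axes. We call a vector field $B$ \emph{symmetric} if $B(Ox)=OB(x)$ for all $O\in\mathcal{G}$. A continuous symmetric field vanishes at the origin and is tangent to the $x_1$-axis.

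\begin{lemma}\label{lem:beltrami}
There are a smooth function $g:S^2\to\mathbb{C}^3$ and a number $\kappa\in(0,1)$ such that $B(x)=\int_{S^2}\ee^{\ii x\cdot\xi}g(\xi)\,\ud S(\xi)$ is real and symmetric, $\curl B=B$, and
\begin{equation}\label{eq:strainB}
e_1\cdot\partial_1B(0)=1,\qquad e\cdot(e\cdot\nabla)B(x)\ge-\kappa
\end{equation}
for all $x$ and all unit vectors $e$. Moreover $|\nabla^kB(x)|\le c_k(1+|x|)^{-1}$ for all $k\ge0$.
\end{lemma}

\begin{proof}
For $\xi\in S^2$, let
$$
P(\xi)z=\frac12\left(z-(\xi\cdot z)\xi+\ii\,\xi\times z\right).
$$
This is the orthogonal projection of $\mathbb{C}^3$ onto the line on which $\ii\,\xi\times z=z$. For a real unit vector $e$ put
$$
f_{x,e}(\xi)=\ee^{-\ii x\cdot\xi}\,(\xi\cdot e)\,P(\xi)e,\qquad f=f_{0,e_1}.
$$
We have $|f_{x,e}(\xi)|^2=\frac12(\xi\cdot e)^2(1-(\xi\cdot e)^2)$, so all these functions have the same norm in $L^2(S^2)$. Let $\langle\cdot,\cdot\rangle$ be the Hermitian inner product of that space, and take $g=-\ii f/\langle f,f\rangle$.

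Then $\curl B=B$. The field $B$ is real because $g(-\xi)=\overline{g(\xi)}$, and symmetric because $g(O\xi)=Og(\xi)$ for $O\in\mathcal{G}$. Its decay is the usual stationary phase estimate on the sphere. Differentiating under the integral sign gives
$$
e\cdot(e\cdot\nabla)B(x)=\frac{\langle f,f_{x,e}\rangle}{\langle f,f\rangle}.
$$

This equals $1$ at $(x,e)=(0,e_1)$. By the Cauchy-Schwarz inequality it is at least $-1$, with equality only if $f_{x,e}=-f$. In that case a comparison of the zero sets gives $e=\pm e_1$, and then $\ee^{-\ii x\cdot\xi}=-1$ on the whole sphere. This is false when $\xi\perp x$. So the value $-1$ is never attained. Since $\nabla B\to0$ at infinity, (\ref{eq:strainB}) follows by compactness.
\end{proof}

\subsection{The approximate solution}

Fix $\vartheta\in(\kappa,1)$ and an even function $\eta\in C_c^\infty(-1,1)$ with $\eta\ge0$ and $\int\eta=1$. For a large number $M$ put
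$$
K=\ee^{\vartheta M},\qquad L=K^{2/3}.
$$
From now on $c$ denotes constants that depend only on $B$, $\vartheta$, $\eta$ and the order of any derivatives involved. All statements are made for $M$ sufficiently large.

Let $\ud\mu(\lambda)=L\eta(L(\lambda-1))\,\ud\lambda$ and
$$
\phi(x,t)=\int\lambda\,\ee^{-\lambda^2t}B(\lambda x)\,\ud\mu(\lambda),\qquad
\sigma(t)=\int\lambda^2\ee^{-\lambda^2t}\,\ud\mu(\lambda).
$$
The field $\phi$ is a symmetric, divergence-free solution of the heat equation, and $\int_0^\infty\sigma\,\ud t=1$. We claim that
\begin{eqnarray}
|\nabla^k\phi(x,t)|\le c\,(1+|x|)^{-1}\ee^{-t/2},\label{eq:phi1}\\
\|\phi(t)\|\le cL^{1/2}\ee^{-t/2},\qquad \|\,|x|\nabla\phi(t)\|\le cL^{3/2}\ee^{-t/2},\label{eq:phi2}\\
\Li{\curl\phi(t)-\phi(t)}\le cL^{-2}\ee^{-t/2}.\label{eq:phi3}
\end{eqnarray}
The first bound follows from the decay of $B$. The Fourier transform $\hat\phi$ is smooth and is supported in the shell $||\xi|-1|\le1/L$, where $|\hat\phi|\le cL\ee^{-t/2}$ and $|\nabla\hat\phi|\le cL^2\ee^{-t/2}$. This gives (\ref{eq:phi2}). Finally, since $\int(\lambda-1)\,\ud\mu=0$,
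$$
\curl\phi-\phi=\int(\lambda-1)\left(\lambda\ee^{-\lambda^2t}B(\lambda x)-\ee^{-t}B(x)\right)\ud\mu(\lambda).
$$
The last bracket is at most $c|\lambda-1|\ee^{-t/2}$ because $|x||\nabla B(x)|$ is bounded, and (\ref{eq:phi3}) follows.

For $0\le N\le\infty$ define
$$
\phi_n(x,t)=MK^n\phi(K^nx,K^{2n}t),\qquad v^N=\sum_{n=0}^N\phi_n,\qquad u_0=v^\infty(0).
$$
For $s\ge0$ we have $\|\phi_n(0)\|_s\le C_sML^{1/2}K^{n(s-1/2)}$, so $u_0\in H^s$ for all $s<1/2$. We also set
\begin{equation}\label{eq:S}
\fl\qquad S(t)=M\sum_{n\in\Z}K^{2n}\sigma(K^{2n}t),\qquad\mbox{so that}\quad\int_t^{K^2t}S\,\ud\tau=M\quad\mbox{for all }t>0,
\end{equation}
and
$$
\alpha_n=MK^{-2n-2},\qquad \beta_n=M^{-4}K^{-2n},\qquad n\in\Z.
$$
During the interval $[\alpha_n,\beta_n]$, the field $\phi_{n+1}$ has already decayed and $\phi_n$ has not yet had time to act.

\begin{lemma}\label{lem:approx}
For every $N$, the field $v=v^N$ satisfies, for all $t>0$ and all unit vectors $e$,
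\begin{eqnarray}
\Li{\nabla^kv(t)}\le cMt^{-(k+1)/2},\qquad e\cdot(e\cdot\nabla)v\ge-\kappa S(t),\label{eq:v1}\\
\|\Pi[(v\cdot\nabla)v](t)\|\le cM^2K^{-1}t^{-3/4}.\label{eq:v2}
\end{eqnarray}
In addition
\begin{equation}\label{eq:v3}
\Li{v(t)}\le cM^{-1}t^{-1/2}\qquad\mbox{for }t\in[\alpha_n,\beta_n],\ n\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
Write $t_n=K^{2n}t$. For each $q>0$ the sum $\sum_{n\in\Z}t_n^q\,\ee^{-t_n/4}$ is bounded uniformly in $t>0$ and $K\ge2$. So (\ref{eq:v1}) follows from (\ref{eq:phi1}) and (\ref{eq:strainB}).

If $t\in[\alpha_n,\beta_n]$, then $t_n\le M^{-4}$ and $t_{n+1}\ge M$. Hence
$$
t^{1/2}\Li{v(t)}\le cM\sum_{l\in\Z}t_l^{1/2}\ee^{-t_l/2}\le cM(M^{-2}+\ee^{-M/4}),
$$
which gives (\ref{eq:v3}).

For (\ref{eq:v2}), put $v^{-1}=0$ and write
$$
(v\cdot\nabla)v=\sum_{n=0}^N\left[(\phi_n\cdot\nabla)\phi_n+(v^{n-1}\cdot\nabla)\phi_n+(\phi_n\cdot\nabla)v^{n-1}\right].
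$$
We have $\Pi[(\phi\cdot\nabla)\phi]=\Pi[(\curl\phi-\phi)\times\phi]$. By (\ref{eq:phi2}), (\ref{eq:phi3}) and scaling,
$$
\|\Pi[(\phi_n\cdot\nabla)\phi_n]\|\le cM^2L^{-3/2}K^{3n/2}\ee^{-t_n/2}.
$$
The field $v^{n-1}$ vanishes at the origin, and $\Li{\nabla v^{n-1}}\le cMK^{2n-2}$. The $L^2$-norm of the other two terms is therefore at most
$$
cMK^{2n-2}\left(\|\,|x|\nabla\phi_n\|+\|\phi_n\|\right)\le cM^2K^{-2}L^{3/2}K^{3n/2}\ee^{-t_n/2}.
$$
Since $L^{3/2}=K$ and $K^{3n/2}=t^{-3/4}t_n^{3/4}$, summing over $n$ gives (\ref{eq:v2}).
\end{proof}

\subsection{The estimates for the solution of the Navier-Stokes equations}

The following lemma will give both existence and uniqueness. It rests on the fact that a perturbation loses more during $[\alpha_n,\beta_n]$ than it can gain at the next scale. To capture the loss we use the Fourier splitting method of Schonbek (1985).

\begin{lemma}\label{lem:contract}
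Let $0\le\gamma\le M^3$ and $0<T<\infty$. Let $U$ be divergence-free and smooth for $0<t\le T$, and suppose that for some $N$
\begin{equation}\label{eq:close}
\fl\qquad t^{1/2}\Li{U-v^N}\le M^{-1},\qquad t\,\Li{\nabla(U-v^N)}\le M^{-1/3}.
\end{equation}
Let $y\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ be a divergence-free weak solution of
$$
\partial_ty-\Delta y+\Pi\,\nabla\cdot(U\otimes y+y\otimes U+y\otimes y)=F,\qquad y(0)=0,
$$
where $\|F(t)\|\le\gamma K^{-1}t^{-3/4}$. Assume that, in the sense of distributions on $(0,T)$,
\begin{equation}\label{eq:yenergy}
\frac12\frac{\ud}{\ud t}\|y\|^2+\|\nabla y\|^2\le-((y\cdot\nabla)U,y)+(F,y).
\end{equation}
Let $A$ be the essential supremum of $Y(t)=t^{-1/4}\|y(t)\|$ on $(0,T)$. If $A\le M^4$, then $A\le\gamma M^{-20}$.
\end{lemma}

\begin{proof}
By (\ref{eq:yenergy}), $\|y\|^2$ agrees almost everywhere with a function of locally bounded variation. We use its left-continuous representative, so that differential inequalities can be integrated between any two positive times. We may assume that $A>0$.

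Fix $n$ with $\beta_n\le T$. We have $|((y\cdot\nabla)U,y)|\le\Li{U}\|y\|\|\nabla y\|$. So on $[\alpha_n,\beta_n]$, by (\ref{eq:v3}) and (\ref{eq:close}),
\begin{equation}\label{eq:quiet}
\frac{\ud}{\ud t}\|y\|^2+\|\nabla y\|^2\le\frac{c}{M^2t}\|y\|^2+2\|F\|\|y\|.
\end{equation}
As $\log(\beta_n/\alpha_n)\le2M$, this gives $\|y(t)\|\le c(A\alpha_n^{1/4}+\gamma K^{-1}t^{1/4})$ on that interval. Put $\alpha=M^{20}\alpha_n$, so that $\alpha/\beta_n=M^{25}K^{-2}<1$. Then
\begin{equation}\label{eq:coeff}
t^{1/2}\Li{U(t)}+Y(t)\le\left\{\begin{array}{ll}cM^4&\quad\mbox{for }0<t\le\alpha,\\ c/M&\quad\mbox{for }\alpha\le t\le\beta_n.\end{array}\right.
\end{equation}

Let $y^\flat(t)$ be the part of $y(t)$ with frequencies $|\xi|^2\le4/t$. In Duhamel's formula we estimate $U\otimes y$ in $L^2$ and $y\otimes y$ in $L^1$, and find
\begin{eqnarray*}
\fl\qquad\|y^\flat(t)\|&\le\int_0^t\|F\|\,\ud\tau+ct^{-1/2}\int_0^t\Li{U}\|y\|\,\ud\tau+ct^{-5/4}\int_0^t\|y\|^2\,\ud\tau\\
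\fl&\le4\gamma K^{-1}t^{1/4}+ct^{-1/2}\int_0^t\left(\tau^{1/2}\Li{U}+Y\right)\tau^{-1/2}\|y\|\,\ud\tau .
\end{eqnarray*}
Define
$$
\omega(t)=\gamma K^{-1}t^{1/4}+M^4A\,\alpha^{1/2}t^{-1/4},\qquad Z=\sup_{\alpha\le t\le\beta_n}\frac{\|y(t)\|}{\omega(t)}<\infty .
$$
Let $t\in[\alpha,\beta_n]$, split the last integral at $\tau=\alpha$, and use (\ref{eq:coeff}). The first part contributes at most $cM^4A\alpha^{3/4}t^{-1/2}\le c\,\omega(t)$, and the second at most $cZ\omega(t)/M$. Thus
$$
\|y^\flat(t)\|\le c\,(1+Z/M)\,\omega(t).
$$

Next we insert into (\ref{eq:quiet}) the inequalities
$$
\|\nabla y\|^2\ge\frac4t\left(\|y\|^2-\|y^\flat\|^2\right),\qquad 2\|F\|\|y\|\le\frac1t\|y\|^2+t\|F\|^2 .
$$
This gives, on $[\alpha,\beta_n]$,
$$
\frac{\ud}{\ud t}\left(t^2\|y\|^2\right)\le4t\|y^\flat\|^2+t^3\|F\|^2\le c\,(1+Z/M)^2\,t\,\omega(t)^2 .
$$
We integrate from $\alpha$ to $t$, noting that $\alpha\|y(\alpha)\|\le t\,\omega(t)$ and $\int_0^t\tau\omega^2\,\ud\tau\le ct^2\omega(t)^2$. The result is $Z\le c(1+Z/M)$, and so $Z\le c$. In particular
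\begin{equation}\label{eq:loss}
Y(\beta_n)\le cK^{-1}(\gamma+M^{17}A).
\end{equation}

Every $t\in(0,T]$ lies in an interval $[\beta_n,K^2\beta_n]$. By (\ref{eq:yenergy}), (\ref{eq:v1}) and (\ref{eq:close}),
$$
\frac{\ud}{\ud t}\|y\|\le\left(\kappa S(t)+M^{-1/3}t^{-1}\right)\|y\|+\|F\| .
$$
We integrate this from $\beta_n$ to $t$, using (\ref{eq:S}) and (\ref{eq:loss}), and take the supremum over $t$:
$$
A\le c\,\exp\left(\kappa M+2M^{2/3}-\vartheta M\right)(\gamma+M^{17}A).
$$
Since $\vartheta>\kappa$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:exist}
There is a symmetric Leray-Hopf solution $u$ on $[0,\infty)$ with initial condition $u_0$. It is smooth for $t>0$, satisfies the energy equality, and obeys
\begin{equation}\label{eq:u1}
\fl\qquad t^{1/2}\Li{u-v^\infty}\le cM^{-4},\qquad t\,\Li{\nabla(u-v^\infty)}\le cM^{-1/2},
\end{equation}
\begin{equation}\label{eq:u2}
\fl\qquad t^{3/2}\Li{\nabla^2u}\le cM^3.
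\end{equation}
\end{lemma}

\begin{proof}
For finite $N$, let $u^N$ be the maximal smooth solution whose initial condition is the Schwartz field $v^N(0)$. It is symmetric by uniqueness. Put $w=u^N-v^N$. The functions $t^{-1/4}\|w(t)\|$ and $t^{1/2}\Li{w(t)}$ are continuous and tend to zero as $t\to0$.

By (\ref{eq:v2}), Lemma \ref{lem:contract} applies with $U=v^N$, $y=w$, $F=-\Pi[(v^N\cdot\nabla)v^N]$ and $\gamma=M^3$. A continuity argument gives
\begin{equation}\label{eq:wL2}
\|w(t)\|\le M^{-17}t^{1/4}
\end{equation}
for as long as $u^N$ exists.

Suppose that $\tau^{1/2}\Li{w(\tau)}\le1$ for $\tau\le t$, so that $\Li{u^N(\tau)}\le cM\tau^{-1/2}$. We have $\partial_tw-\Delta w=-\Pi\,\nabla\cdot(u^N\otimes u^N)$. Apply Duhamel's formula on $[(1-\delta)t,t]$ with $\delta=M^{-12}$. By (\ref{eq:wL2}) and (\ref{eq:oseen}),
$$
t^{1/2}\Li{w(t)}\le c\,\delta^{-3/4}M^{-17}+cM^2\delta^{1/2}\le cM^{-4}.
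$$
By continuity this bound holds throughout the interval of existence, and so $u^N$ is global. Now (\ref{eq:smoothing}) gives (\ref{eq:u2}) for $u^N$. The inequality $\Li{\nabla w}^2\le c\Li{w}\Li{\nabla^2w}$ then gives $t\Li{\nabla w}\le cM^{-1/2}$.

By (\ref{eq:smoothing}), a subsequence of $u^N$ converges with all derivatives, locally uniformly on $\R^3\times(0,\infty)$. The limit $u$ is a symmetric solution that satisfies (\ref{eq:u1}) and (\ref{eq:u2}). It lies in the energy class, since $v^N(0)$ is bounded in $L^2$. From (\ref{eq:wL2}) we have $\|u(t)-\ee^{t\Delta}u_0\|\le t^{1/4}$, so $u(t)\to u_0$ in $L^2$ as $t\to0$.

For $0<t_0<t$ we have $u\in L^4(t_0,t;L^4)$, which implies the energy equality on $[t_0,t]$ (Lions 1960). Letting $t_0\to0$ extends it to $t_0=0$.
\end{proof}

\begin{lemma}\label{lem:unique}
Every Leray-Hopf solution $\tilde u$ on $[0,T]$ with initial condition $u_0$ equals $u$.
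\end{lemma}

\begin{proof}
We first obtain a rough bound on $\tilde u-u$ from the splitting of Calder\'on (1990), used as in Barker, Seregin \& \v{S}ver\'ak (2018). Given $R>0$, let $m$ be the least non-negative integer with $K^m>R$, and put
$$
h_0=v^{m-1}(0)+\Pi\left[\mathbf{1}_{\{|x|>1/R\}}\,\phi_m(0)\right]\in L^2\cap L^4 .
$$
We know that $|\phi_n(x,0)|\le cM\min\{K^n,|x|^{-1}\}$ and $\|\phi_n(0)\|\le cMK^{-(n-1)/2}$. Hence
$$
\|h_0\|_{L^4}\le cMR^{1/4},\qquad \|u_0-h_0\|\le cMR^{-1/2}.
$$

Let $h=\ee^{t\Delta}h_0$ and $z=\tilde u-h$. Since $h$ lies in the energy class and in $L^\infty(0,T;L^4)$, the usual weak-strong argument (Serrin 1963) gives
$$
\|z(t)\|^2+2\int_0^t\|\nabla z\|^2\,\ud\tau\le\|z(0)\|^2+2\int_0^t(((z+h)\cdot\nabla)z,h)\,\ud\tau .
$$
Using $\|z\|_{L^4}\le c\|z\|^{1/4}\|\nabla z\|^{3/4}$ and Young's inequality, we obtain
$$
\|z(t)\|^2\le cM^2R^{-1}+cM^4Rt+cM^8R^2\int_0^t\|z\|^2\,\ud\tau .
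$$
For a given $t$ take $R=M^{-4}t^{-1/2}$. Gronwall's inequality then yields $\|\tilde u(t)-h(t)\|\le cM^3t^{1/4}$. The same bound holds for $u$, and so $\|\tilde u(t)-u(t)\|\le M^4t^{1/4}$ for all $t\le T$.

Now take $y=\tilde u-u$, $U=u$, $F=0$ and $\gamma=0$ in Lemma \ref{lem:contract}. Condition (\ref{eq:close}) holds by (\ref{eq:u1}). Inequality (\ref{eq:yenergy}) follows from the weak-strong argument started at almost any $t_0>0$, since $u$ is bounded for $t\ge t_0$. The lemma gives $y=0$.
\end{proof}

\subsection{The trajectories that leave the origin}

\begin{proof}[Proof of Theorem \ref{thm:3d}]
Part (i) follows from Lemmas \ref{lem:exist} and \ref{lem:unique}, together with (\ref{eq:v1}).

By symmetry, $u(0,t)=0$ and $u$ is tangent to the $x_1$-axis. The first identity in (\ref{eq:strainB}) gives
$$
e_1\cdot\partial_1v^\infty(0,t)=M\sum_{n\ge0}K^{2n}\sigma(K^{2n}t)\ge S(t)-cMK^{-2}.
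$$
Combining this with (\ref{eq:u1}), (\ref{eq:u2}) and Taylor's theorem, we find that for $0<t\le1$
\begin{equation}\label{eq:repel}
\fl\qquad\frac{e_1\cdot u(\zeta e_1,t)}{\zeta}\ge S(t)-\frac{cM^{-1/2}}{t}\qquad\mbox{whenever }0<|\zeta|\le M^{-4}t^{1/2}.
\end{equation}
By (\ref{eq:S}),
$$
\int_t^1S\,\ud\tau\ge M\left(\frac{\log(1/t)}{2\log K}-1\right)=\frac1{2\vartheta}\log\frac1t-M .
$$
Put $q=1/(2\vartheta)-cM^{-1/2}$, with $c$ as in (\ref{eq:repel}). Since $\vartheta<1$, we have $q>1/2$.

Let $0<|\zeta_1|<M^{-4}\ee^{-M}$, and let $X(t)=\zeta(t)e_1$ be the solution of $\dot X=u(X,t)$ on $(0,\infty)$ with $\zeta(1)=\zeta_1$. It does not vanish at any positive time. We integrate (\ref{eq:repel}) backwards from $t=1$. For as long as $|\zeta(t)|\le M^{-4}t^{1/2}$, this gives
$$
|\zeta(t)|\le\ee^M|\zeta_1|\,t^{q}<M^{-4}t^{1/2}.
$$
By continuity the bound holds for all $t\in(0,1]$, and so $X(t)\to0$ as $t\to0$. As $|\dot X|\le cMt^{-1/2}$, the curve $X$ is absolutely continuous up to $t=0$, and it solves (\ref{eq:ode}) with $a=0$.

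The constant curve $X=0$ is a solution as well. At each positive time these trajectories fill an open segment of the $x_1$-axis, which proves (ii).
\end{proof}

\section{Conclusion}

For the unforced Navier-Stokes equations with finite energy, the uniqueness of particle trajectories depends strongly on the dimension. In two dimensions it holds from every point. In three dimensions it is known to hold from almost every point, and we have shown that it can fail at a point for initial conditions in any Sobolev space $H^s$ with $s<1/2$. On the torus in five or more dimensions it can fail from every point, to the extent that each particle can be found arbitrarily close to any position at any positive time.

We have not decided whether almost everywhere uniqueness holds in four dimensions, where the energy of the pipes in Lemma \ref{lem:pipe} grows like $1/r$. The proof of Theorem \ref{thm:high} also relies on closed straight pipes, and so does not apply as it stands to $\R^d$ or to bounded domains. Finally, in both of our examples the trajectories separate at the initial time. Separation at a later time would require a singularity of the unforced equations at that time.

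\section*{References}
\begin{harvard}

\item[] Albritton D., Bru\`e E. \& Colombo M. 2022, Non-uniqueness of Leray solutions of the forced Navier-Stokes equations. {\it Ann. of Math.}, {\bf 196}, 415--455.

\item[] Barker T., Seregin G. \& \v{S}ver\'ak V. 2018, On stability of weak Navier-Stokes solutions with large $L^{3,\infty}$ initial data. {\it Comm. Partial Differential Equations}, {\bf 43}, 628--651.

\item[] Bru\`e E., Colombo M. \& De Lellis C. 2021, Positive solutions of transport equations and classical nonuniqueness of characteristic curves. {\it Arch. Ration. Mech. Anal.}, {\bf 240}, 1055--1090.

\item[] Calder\'on C.P. 1990, Existence of weak solutions for the Navier-Stokes equations with initial data in $L^p$. {\it Trans. Amer. Math. Soc.}, {\bf 318}, 179--200.

\item[] Caravenna L. \& Crippa G. 2021, A directional Lipschitz extension lemma, with applications to uniqueness and Lagrangianity for the continuity equation. {\it Comm. Partial Differential Equations}, {\bf 46}, 1488--1520.

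\item[] Chemin J.-Y. \& Lerner N. 1995, Flot de champs de vecteurs non lipschitziens et \'equations de Navier-Stokes. {\it J. Differential Equations}, {\bf 121}, 314--328.

\item[] Ciampa G. \& Luc\`a R. 2023, Localization of Beltrami fields: global smooth solutions and vortex reconnection for the Navier-Stokes equations. arXiv:2311.01369.

\item[] Coiculescu M.P. \& Palasek S. 2025, Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data. arXiv:2503.14699.

\item[] Daneri S. \& Sz\'ekelyhidi L. 2017, Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations. {\it Arch. Ration. Mech. Anal.}, {\bf 224}, 471--514.

\item[] Dashti M. \& Robinson J.C. 2009, A simple proof of uniqueness of the particle trajectories for solutions of the Navier-Stokes equations. {\it Nonlinearity}, {\bf 22}, 735--746. arXiv:0710.5708.

\item[] DiPerna R.J. \& Lions P.-L. 1989, Ordinary differential equations, transport theory and Sobolev spaces. {\it Invent. Math.}, {\bf 98}, 511--547.

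\item[] Foias C., Guillop\'e C. \& Temam R. 1985, Lagrangian representation of a flow. {\it J. Differential Equations}, {\bf 57}, 440--449.

\item[] Galeati L. 2024, Almost-everywhere uniqueness of Lagrangian trajectories for 3D Navier-Stokes revisited. arXiv:2406.12788.

\item[] Hopf E. 1951, \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen. {\it Math. Nachr.}, {\bf 4}, 213--231.

\item[] Hou T.Y., Qin X., Song P. \& Zhang W. 2026, A viscous cascade construction of nonunique Leray-Hopf solutions to the unforced 3D Navier-Stokes equations. arXiv:2611.06117.

\item[] Hou T.Y., Wang Y. \& Yang C. 2025, Nonuniqueness of Leray-Hopf solutions to the unforced incompressible 3D Navier-Stokes equation. arXiv:2509.25116.

\item[] Koch G., Nadirashvili N., Seregin G. \& \v{S}ver\'ak V. 2009, Liouville theorems for the Navier-Stokes equations and applications. {\it Acta Math.}, {\bf 203}, 83--105.

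\item[] Kumar A. 2024, Nonuniqueness of trajectories on a set of full measure for Sobolev vector fields. {\it Arch. Ration. Mech. Anal.}, {\bf 248}. arXiv:2301.05185.

\item[] Lei Z., Lin F.-H. \& Zhou Y. 2015, Structure of helicity and global solutions of incompressible Navier-Stokes equation. {\it Arch. Ration. Mech. Anal.}, {\bf 218}, 1417--1430.

\item[] Lions J.-L. 1960, Sur la r\'egularit\'e et l'unicit\'e des solutions turbulentes des \'equations de Navier Stokes. {\it Rend. Sem. Mat. Univ. Padova}, {\bf 30}, 16--23.

\item[] L\"u H., R\"ockner M. \& Zhu X. 2025, Non-uniqueness of (stochastic) Lagrangian trajectories for Euler equations. {\it Preprint}.

\item[] Pitcho J. \& Sorella M. 2023, Almost everywhere nonuniqueness of integral curves for divergence-free Sobolev vector fields. {\it SIAM J. Math. Anal.}, {\bf 55}. arXiv:2108.03194.

\item[] Robinson J.C. \& Sadowski W. 2009, Almost-everywhere uniqueness of Lagrangian trajectories for suitable weak solutions of the three-dimensional Navier-Stokes equations. {\it Nonlinearity}, {\bf 22}, 2093--2099.

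\item[] Schonbek M.E. 1985, $L^2$ decay for weak solutions of the Navier-Stokes equations. {\it Arch. Ration. Mech. Anal.}, {\bf 88}, 209--222.

\item[] Serrin J. 1963, The initial value problem for the Navier-Stokes equations, in {\it Nonlinear Problems}, University of Wisconsin Press, Madison, 69--98.

\end{harvard}

\end{document}
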